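\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}

\title{Exact Dispersion Laws of Chaotic Systems\\ from Complex Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maps of the torus with trigonometric-polynomial kicks, we prove that the trace of each power of the evolution operator equals an absolutely convergent sum over real and complex periodic orbits. The only condition is that the kick strength, in units of $\hbar$, exceed a threshold that depends on the power. A nondegenerate orbit contributes an integer multiple of the Borel sum of its semiclassical series, and the formula also holds at bifurcations. For any number of bands and strong enough kicks, periodic orbits therefore give all the dispersion laws exactly. The kicked-Harper model serves as an example.
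\end{abstract}

The bands of a periodic quantum system record how a wave passes from one cell to the next. Part of this passage follows classical trajectories, and part of it is tunneling. The periodic orbit sum of Gutzwiller and Tabor \cite{gutz} describes the first part. The second requires complex trajectories \cite{bb,khd}, and for a chaotic system it is not clear that their contributions can be summed.

Leb{\oe}uf and Mouchet \cite{lm} showed that complex periodic orbits, or ghosts, restore a dependence on the Bloch angles that real orbits miss. They evaluated the trace of the kicked-Harper operator $U$ to leading order in $\hbar$, and deduced approximate dispersion laws for two and three bands. In this Letter we replace that approximation by an identity, and extend it to all powers of $U$ and any number of bands. The new difficulty is that beyond period one the path integral does not factorize. The orbits are not known explicitly, and one must control infinitely many of them, together with their integration contours and multiplicities.

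The rigorous trace formulas on the torus that we know of are asymptotic and involve only real orbits \cite{rig}. Complex orbits of maps have been studied in depth, including the Stokes phenomenon of the H\'enon map \cite{shudo}. The decomposition of an integral into Borel sums over Lefschetz thimbles goes back to Pham \cite{pham}, and is now algorithmic for tame polynomial phases, which have finitely many saddles \cite{cf}. Infinite families of saddles are treated in one-dimensional examples in \cite{llt}, and for closed one-forms in \cite{ks}, where convergence of the thimble integrals is pointed out as a difficulty. Closest in aim is the work of Song \cite{song}, who proposed an exact sum over complex periodic orbits of flows. It is derived formally, and neither Borel summability nor convergence is proved. We prove both for kicked maps, which to our knowledge has not been done before.

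As in \cite{lm}, we take $H=f(p)+g(q)\sum_j\delta(t-j\tau)$ on the unit torus, with $2\pi\hbar=1/N$ and one-step operator $\ee^{-\ii\tau f/\hbar}\ee^{-\ii\tau g/\hbar}$. Put $X=2\pi q$, $P=2\pi p$, $\tau f=-\gamma F(P)/2\pi$ and $\tau g=-\gamma G(X)/2\pi$. Here $\gamma>0$, and $F,G$ are nonconstant real trigonometric polynomials. The classical map is
\begin{equation}\label{map}
P_j=P_{j-1}+2\pi\gamma G'(X_j),\qquad X_{j+1}=X_j-2\pi\gamma F'(P_j).
\end{equation}
At Bloch angles $\theta=(\theta_1,\theta_2)$ the evolution operator is the $N\times N$ matrix
\begin{equation}\label{U}
U(\theta)=\ee^{\ii\gamma NF(\hat P+\theta_1/N)}\,\ee^{\ii\gamma NG(\hat X+\theta_2/N)},
\end{equation}
where $\hat X$ and $\hat P$ have eigenvalues $2\pi a/N$ and $2\pi b/N$, and $\langle a|b\rangle=N^{-1/2}\ee^{2\pi\ii ab/N}$. The dispersion laws $\epsilon_\alpha(\theta)$ are the phases of the roots of $\det(z-U)=\sum a_kz^k$. Newton's identities and unitarity give
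\begin{equation}\label{newton}
a_{N-k}=-\frac1k\sum_{n=1}^k a_{N-k+n}\tr U^n,\qquad a_k=a_0\,\overline{a_{N-k}},
\end{equation}
with $a_N=1$ and $a_0=(-1)^N\det U$. Since $\det U$ is explicit from (\ref{U}), the traces with $n\le N/2$ determine the bands \cite{lm}.

Fix $n$, and write $d=2n$, $x_{2j-1}=X_j$ and $x_{2j}=P_j$. A closed path with winding numbers $w=(w_q,w_p)$ is a point $x\in\mathbb C^d$, extended by $x_{k+d}=x_k+2\pi w_q$ for odd $k$ and $x_{k+d}=x_k-2\pi w_p$ for even $k$. Let $V_k=G$ for odd $k$ and $V_k=F$ for even $k$. The action in units of $\hbar$ is $N\Phi$, where
\begin{align}
\Phi&=\gamma\sum_{k=1}^dV_k(x_k)+\frac1{2\pi}\sum_{j=1}^nx_{2j}(x_{2j+1}-x_{2j-1})+w_px_1,\label{Phi}\\
\partial_k\Phi&=\gamma V_k'(x_k)+\frac{(-1)^k}{2\pi}(x_{k+1}-x_{k-1}).\label{grad}
\end{align}
Shifting all the $X_j$, or all the $P_j$, by $2\pi$ changes $\Phi$ by a multiple of $2\pi$. Let $\mathcal M$ be the disjoint union over $w$ of the quotients of $\mathbb C^d$ by these two shifts. Both $\ee^{\ii N\Phi}$ and the {\sl height} $h=\im\Phi$ are functions on $\mathcal M$. The critical points $\sigma$ of $\Phi$ are the real and complex points of period $n$ of (\ref{map}). An orbit of primitive period $T$ thus appears $T$ times.

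We shall show that these points are isolated, and hence countable. We may therefore fix $\varphi\in(\pi/3,2\pi/3)$ so that no two distinct critical values, on any branches of $\Phi$, differ by a real multiple of $\ee^{\ii\varphi}$. The flow
\begin{equation}\label{flow}
\dot x=\ee^{\ii\varphi}\,\overline{\nabla\Phi}
\end{equation}
moves $\Phi$ in the direction $\ee^{\ii\varphi}$. For small $s\neq0$, the part of $\{\Phi=\Phi(\sigma)+s\}$ in a small ball around $\sigma$ is the Milnor fiber. Its reduced homology is a lattice $\Lambda_\sigma$ of vanishing cycles, all in degree $d-1$ \cite{agv}. The flow carries $v\in\Lambda_\sigma$ to a cycle $v(s)$ for every $s\in\ee^{\ii\varphi}\mathbb R_+$, and these cycles sweep out the thimble of $v$. With $c_N=(N/4\pi^2)^n$ and $dx=dx_1\wedge\dots\wedge dx_d$, its contribution is
\begin{equation}\label{I}
I(v)=c_N\,\ee^{\ii N\Phi(\sigma)}\int_0^{\ee^{\ii\varphi}\infty}\ee^{\ii Ns}B_v(s)\,ds,\qquad B_v(s)=\int_{v(s)}\frac{dx}{d\Phi}.
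\end{equation}

Our main result is the following. {\sl There is a constant $K_n$, depending only on $n$, $F$ and $G$, and for every $\gamma>0$ there are classes $v_\sigma\in\Lambda_\sigma$, independent of $N$ and $\theta$, such that
\begin{equation}\label{main}
\tr U(\theta)^n=\sum_\sigma\ee^{-\ii w_\sigma\cdot\theta}\,I(v_\sigma)\qquad\text{whenever }\gamma N\ge K_n .
\end{equation}
The integrals (\ref{I}) and the sum converge absolutely, and for all $A\ge0$
\begin{equation}\label{tail}
\sum_{h(\sigma)\ge A}|I(v_\sigma)|\le C_\gamma N^n\,\ee^{-(N-K_n/\gamma)A},
\end{equation}
with $C_\gamma$ independent of $N$ and $A$. The number of $\sigma$ with $v_\sigma\ne0$ and $h(\sigma)<A$ grows at most polynomially in $A$. A ghost has $v_\sigma=0$ unless $h(\sigma)>0$, and for a nondegenerate real orbit $v_\sigma$ generates $\Lambda_\sigma$.}

If $\sigma$ is nondegenerate, then $\Lambda_\sigma=\mathbb Z$ and $v_\sigma$ is an integer $\mu_\sigma$. The function $B_v$ is then the Borel transform of the stationary phase series at $\sigma$ \cite{pham,agv}. Hill's formula \cite{hill} reads $\det(-2\pi\ii\Phi'')=\tr M_\sigma-2$, where $M_\sigma$ is the monodromy matrix. Hence $I(v_\sigma)$ is the Borel sum of
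\begin{equation}\label{series}
\mu_\sigma\,\frac{\ee^{\ii N\Phi(\sigma)}}{\sqrt{\tr M_\sigma-2}}\left(1+\frac{b_1}{N}+\frac{b_2}{N^2}+\cdots\right),
\end{equation}
whose first term is the usual one. At a bifurcation (\ref{series}) is singular, but (\ref{I}) and (\ref{main}) hold unchanged.

Combining (\ref{newton}) and (\ref{main}) gives the band structure. {\sl For every $N\geq2$ and every $\gamma>N^{-1}\max_{n\le N/2}K_n$, all $N$ dispersion laws are given exactly by convergent sums over the orbits of period at most $N/2$.} The roots of a monic polynomial are H\"older continuous in its coefficients, with exponent $1/N$. Keeping only the orbits below height $A$ therefore gives an error exponentially small in $A$, uniformly in $\theta$, even where bands touch.

We now prove (\ref{main}), starting from an exact integral. Let $\Phi_0$ be the action for $w=0$. Matrix multiplication gives $\tr U^n=N^{-n}\sum\ee^{\ii N\Phi_0(x)}$. The sum is over the points $x$, taken modulo $2\pi$, for which $Nx_k\equiv\theta_2$ for odd $k$ and $Nx_k\equiv\theta_1$ for even $k$ (mod $2\pi$). Choose a smooth, compactly supported $\chi$ whose translates by $(2\pi\mathbb Z)^d$ add up to one. Poisson summation yields
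$$
\tr U^n=c_N\sum_{l\in\mathbb Z^d}\ee^{-\ii w\cdot\theta}\int_{\mathbb R^d}\chi\,\ee^{\ii N(\Phi_0+l\cdot x)}dx,\qquad w_q=\sum_{k\ \rm even}l_k,\quad w_p=\sum_{k\ \rm odd}l_k .
$$
A translation by an element of $(2\pi\mathbb Z)^d$ turns (\ref{Phi}) into $\Phi_0+l\cdot x$ modulo $2\pi$. Each $l$ arises from exactly one $w$ and one translation, up to the two uniform shifts. The terms thus assemble into an oscillatory integral over the real part of $\mathcal M$, and $\nabla\Phi=l+O(1+\gamma)$ on the piece labeled $l$.

Write $\langle u\rangle=(1+|u|^2)^{1/2}$, and let $\Gamma$ be the contour $x=a+\ii\varepsilon u/\langle u\rangle$, where $a$ is real and $u=\nabla\Phi(a)$. The second derivatives of $\Phi$ are bounded near the real space, so for small $\varepsilon$
\begin{equation}\label{hGamma}
h\ge\frac{\varepsilon|u|^2}{2\langle u\rangle}\quad\text{on }\Gamma .
\end{equation}
To move the integral to $\Gamma$, integrate by parts $d+1$ times with the operator $(1+\nabla\Phi\cdot\nabla\Phi)^{-1}(1+\nabla\Phi\cdot\nabla/\ii N)$, which fixes $\ee^{\ii N\Phi}$. The total amplitude becomes $O(\langle l\rangle^{-d-1})$ and is holomorphic in a thin tube. Since $h\ge0$ throughout the deformation, Cauchy's theorem applies. On $\Gamma$ the integrand decays exponentially, and we undo the integrations by parts:
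\begin{equation}\label{int}
\tr U^n=\int_\Gamma\Omega,\qquad\Omega=c_N\,\ee^{-\ii w\cdot\theta}\,\ee^{\ii N\Phi}dx .
\end{equation}

The dynamics enters the rest of the proof through one property. Define the {\sl cost} of a curve in $\mathcal M$ as $\int|\nabla\Phi||dx|$. This is the Agmon length of tunneling theory \cite{hs}. Distances will be measured by $\max_k|x_k-y_k|$.

\medskip\noindent
(A) {\sl There are $\delta>0$, depending only on $F$ and $G$, and a compact set $\mathcal B\subset\mathcal M$, which may depend on $\gamma$, with the following property. A curve that starts outside $\mathcal B$ and costs less than $3\gamma\delta$ stays within distance $1$ of its starting point.}
\medskip

Let $m$ be the larger of the degrees of $F$ and $G$, and put $r=1/m$. If $V_k$ has degree $m'$, factoring a polynomial in $\ee^{\ii\xi}$ gives, for any $c\in\mathbb C$,
$$
|V_k'(\xi)-c|=\kappa\prod_{i=1}^{2m'}\Big|2\sin\frac{\xi-\xi_i}2\Big|\ge\kappa\prod_{i=1}^{2m'}\frac2\pi\,{\rm dist}(\xi,\xi_i+2\pi\mathbb Z).
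$$
The constant $\kappa>0$ is the common modulus of the two extreme Fourier coefficients of $V_k'$, so it does not depend on $c$. We can therefore fix $\eta>0$ so that, within any disc of radius $2r$ and for any $c$, the set $|V_k'-c|\le3\eta$ is covered by discs of total diameter at most $r/2$.

Let $Z=\{|\nabla\Phi|\le\eta\gamma\}$. If $x,y\in Z$ are within distance $2r$, then (\ref{grad}) gives
\begin{equation}\label{diff}
|V_k'(x_k)-V_k'(y_k)|\le2\eta+\frac{|x_{k+1}-y_{k+1}|+|x_{k-1}-y_{k-1}|}{2\pi\gamma}.
\end{equation}
Call $k$ {\sl deep} if $|\im y_k|\ge L$. As $L\to\infty$, at a deep index $|V_k'(y_k)|\to\infty$ and $V_k'(x_k)/V_k'(y_k)=\ee^{\pm\ii m'(x_k-y_k)}(1+o(1))$. The right side of (\ref{diff}) is bounded, and $m'|x_k-y_k|\le2$. For $L$ large, depending on $\gamma$, we thus have $|x_k-y_k|\le\min(\pi\gamma\eta,r/4)$ at every deep index.

Suppose that two consecutive indices are not deep. The two shifts bring these coordinates of $y$ into a bounded set. The inequality $|y_{k+1}-y_{k-1}|\le2\pi\gamma(\eta+|V_k'(y_k)|)$ then bounds $d+2$ consecutive coordinates, and hence also $w$. Such points $y$ lie in a compact set, and we take $\mathcal B$ to be its closed $1$-neighborhood. For any other $y\in Z$, an index that is not deep has two deep neighbors, so the right side of (\ref{diff}) is at most $3\eta$. Every coordinate $x_k$, deep or not, is then confined to discs of total diameter at most $r/2$.

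Now follow a curve from outside $\mathcal B$ until some coordinate has first moved by $r$. If the curve misses $Z$, it costs at least $\eta\gamma r$. If it meets $Z$ at a point $y$, that coordinate travels at least $r/2$ outside the discs attached to $y$, and the curve is then outside $Z$. The cost is at least $\eta\gamma r/2$, which proves (A) with $\delta=\eta r/6$.

A connected component of the critical set is an analytic set whose points are joined by curves of zero cost. By (A) it is compact. Each component of $\mathcal M$ is isomorphic to $(\mathbb C^*)^2\times\mathbb C^{d-2}$, where compact analytic sets are finite. The critical points are therefore isolated, as announced. It follows that traveling a unit distance from $\mathcal B$ also has a positive minimal cost, so curves of bounded cost have bounded diameter everywhere. In particular the flow (\ref{flow}) cannot escape to infinity at finite height, and the cycles $v(s)$ exist. The least cost $D(x,y)$ is a metric that defines the usual topology on each component of $\mathcal M$.

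Choose heights $h_0<0$, $h_1>\max(\gamma\delta,\max_{\mathcal B}h)$ and $h_{j+1}=h_j+\gamma\delta$ for $j\ge1$, none of them critical. They bound slabs $W_j=\{h_j\le h\le h_{j+1}\}$. From now on $C,C_1,C_2$ and the word {\sl bounded} refer to constants that depend only on $n$, $F$ and $G$. The one exception is the slab $W_0$, where they may also depend on $\gamma$. This slab is crossed only once, so it will affect prefactors but not growth rates. We need a localized form of the thimble decomposition of \cite{pham}.

\medskip\noindent
(B) {\sl Let $W=\{h_-\le h\le h_+\}$, with $h_\pm$ not critical. The homology of $W$ relative to its top $\{h=h_+\}$ vanishes outside degree $d$. In degree $d$ the thimbles identify it with $\bigoplus_{\sigma\in W}\Lambda_\sigma$. In $W_j$, a compact relative cycle is homologous to its combination of thimbles within a bounded distance of its support.}
\medskip

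For a compact set $S\subset W$, consider
$$
O=\{x\in W:\ D(x,S)-2(h(x)-h_-)<\gamma\delta\}.
$$
This set is open in $W$ and has compact closure, so it contains finitely many critical points. For $W_j$ with $j\ge1$, it lies within distance $1$ of $S$ by (A). Along the flow the cost is $dh/\sin\varphi\le2\,dh$. Hence the function defining $O$ does not increase, and $O$ contains its forward trajectories, stopped at the top, together with their limits.

We apply Morse theory for isolated critical points \cite{chang} in $O$. The flow retracts $O^{>c}=O\cap\{h>c\}$ onto $O^{\ge c'}$, where $c'$ is the next critical height in $O$, or $h_+$. The retraction is continuous because the remaining cost of a trajectory is at most $2(c'-h)$. At a critical height $c$, the group $H_*(O^{\ge c},O^{>c})$ is the direct sum of the local groups of the critical points at that height. In a Milnor ball around $\sigma$, restricted to small $|\Phi-\Phi(\sigma)|$, the part $h\ge c$ is contractible. The part $h>c$ is a trivial bundle of Milnor fibers over a half-disc \cite{agv}. The local group is thus $\Lambda_\sigma$, in degree $d$. All these groups are free and lie in the same degree, so the exact sequences of the filtration split. The thimbles stay in $O$ and lift the local generators. This proves the assertion for $O$, and letting $S$ exhaust $W$ proves (B).

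By (\ref{hGamma}), the part of $\Gamma$ below any height is compact. We {\sl define} the $v_\sigma$ as its components in (B), with $h_-<0$ and $h_+>h(\sigma)$. They do not involve $N$ or $\theta$, and by uniqueness they do not depend on $h_\pm$. The same filtration gives a selection rule. Suppose that the minimum $c$ of $h$ on a contour is attained only at critical points. Its components at these points are then its local classes, and all its other components of height at most $c$ vanish. If the critical point and the minimum are both nondegenerate, the local class is a generator. Applied to (\ref{hGamma}), this rule proves our statements about real orbits and about ghosts with $h\le0$.

It remains to prove convergence. The derivatives of $\Phi$ are unbounded, and thimbles may pass arbitrarily close to critical points, so we do not estimate the flow. We count cells instead. Divide $\mathbb C^d=\mathbb R^{2d}$ into cubes of side $\pi/2$. When a cube is translated to the origin, $\Phi$ becomes an element of one fixed finite-dimensional space, spanned by the polynomials of degree at most two and the functions $\ee^{\ii\nu x_k}$ with $|\nu|\le m$. This holds for every cube, every $w$ and every $\gamma$.

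Call a collection of subsets of cubes {\sl tame} if, after this translation, they are all fibers of one globally subanalytic family. The parameters of such a family need not be bounded. The intersections of cubes with slabs, level sets, balls, preimages of segments and rays under $\Phi$, and $\Gamma$ are therefore tame. We use the following facts \cite{vdd}. The members of a tame collection have boundedly many connected components. By the Cauchy--Crofton formula, those of dimension $k$ have bounded $k$-volume. Any bounded number of them can be triangulated together with boundedly many simplices, which are again tame; this combines triangulation with Hardt's triviality theorem. Stokes' theorem holds for the resulting chains \cite{stokes}. In particular, each cube contains boundedly many critical points.

A {\sl box} is the intersection of a cube with one slab $W_j$. Its faces are the intersections of the faces of the cube with the slab or with one of its two bounding levels. Suppose that boundedly many tame sets are given in each box. Triangulate the boxes, and then their faces in decreasing order of inclusion. Make each triangulation compatible with the given sets, with the smaller faces, and with the simplices of all larger faces that contain the present one. Keep only the open simplices that lie in no smaller face. They partition $\{h\ge h_0\}$. The closure of each is a ball, whose boundary is a union of retained simplices of lower dimension. We obtain a regular cell complex, compatible with the given sets, with boundedly many tame cells in each box. Let $\mathcal K$ be such a complex compatible with $\Gamma$.

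For a chain $z$, let $|z|$ be the sum of the absolute values of its coefficients. Let $z^{(j)}$ be its part of {\sl level} $j$, carried by the cells in $h_j\le h<h_{j+1}$. The cells of level $j$ form the chain complex of $W_j$ relative to its top. By (\ref{hGamma}) and the volume bound,
\begin{equation}\label{cell}
|\Gamma^{(j)}|\le C_\gamma(1+j)^d,\qquad\int_{z^{(j)}}|\Omega|\le Cc_N\,\rho^{\,j}|z^{(j)}|,\qquad\rho=\ee^{-N\gamma\delta}.
\end{equation}
The second bound holds for $j\geq1$, and also for $j=0$ if the chain lies in $h\ge0$. The next statement, of a kind familiar in large-scale geometry \cite{gromov}, turns bounds on distances into bounds on norms.

\medskip\noindent
(C) {\sl Consider an integer chain complex whose generators are attached to cubes, at most $R$ to each. Suppose that the boundary of each generator has norm at most $R$ and lies within distance $R$ of it. Suppose also that every finite cycle $z$ of degree at most $d$ bounds within distance $R$ of its support. Then $z=\partial y$ for a chain $y$ within distance $R'$ of $z$, with $|y|\le R'|z|$, where $R'$ depends only on $R$ and $d$.}
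\medskip

To see this, define a linear map $Q$ on generators, by induction on the degree, by solving $\partial Qe=e-Q\partial e$. The right side is a cycle, whose norm and distance from $e$ are controlled by the previous step. By hypothesis, a solution exists within a controlled distance of $e$. This is a solvable integer linear system whose size and entries are bounded in terms of $R$ and $d$. There are finitely many such systems, so the solution can be chosen with controlled norm. Then $y=Qz$ proves (C).

We first use (C) to bound a single thimble. Lift a critical point $\sigma\in W_j$ to $\mathbb C^d$, and let $Y_{[t,t']}$ be the preimage there of the segment $\Phi(\sigma)+\ee^{\ii\varphi}[t,t']$. Let $Y^0$ be the part of $Y_{[0,t_0]}$ in a Milnor ball, with the ball and $t_0$ small enough to stay inside the slab. Let $t_1<t_2<\cdots$ be the values at which the ray crosses $h_{j+1},h_{j+2},\dots$. Construct as above a refinement $\mathcal K_\sigma$ of the lift of $\mathcal K$, compatible with $Y^0$, with the sets $Y_{[t_i,t_{i+1}]}$ and with the fibers $Y_{t_i}$. Its bounds do not depend on $\sigma$, because the ball and the ray enter only as parameters.

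The set $Y^0$ is contractible, so its $d$-th homology relative to the Milnor fiber at $t_0$ is $\Lambda_\sigma$. This pair has boundedly many cells, with incidence numbers $0,\pm1$. Hence $\Lambda_\sigma$ has a basis of bounded cardinality, represented by chains of bounded norm. Let $e_v$ represent a basis element $v$, and put $c_0=\partial e_v$.

By the choice of $\varphi$, the set $Y_{[t_i,t_{i+1}]}$ contains no critical point. The flow pushes it onto $Y_{t_{i+1}}$, and by (A) the displacement is bounded. So (C) applies to the relative complex of this pair. It gives successively chains $y_i$, and cycles $c_{i+1}$ in $Y_{t_{i+1}}$, such that
$$
\partial y_i=c_{i+1}-c_i,\qquad|y_i|,\ |c_{i+1}|\le C_1|c_i|,
$$
where we take $C_1\geq1$. The locally finite cycle $J_v=e_v+\sum y_i$ represents the thimble, and
\begin{equation}\label{thimble}
|J_v^{(i)}|\le C\,C_1^{\,i-j}\qquad(i\ge j).
\end{equation}
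Its part of level $i$ lies within distance $C(i-j+1)$ of $\sigma$. Almost every slice of $J_v$ by $\Phi$ represents $v(s)$, and $dx$ vanishes on any cell contained in a fiber. By Fubini's theorem and the volume bound, (\ref{I}) converges absolutely when $C_1\rho<1$, and equals $\int_{J_v}\Omega$.

To add different thimbles, we bring them back to the common complex $\mathcal K$. Its closed cells are balls, each divided into boundedly many cells of $\mathcal K_\sigma$. Run the induction used for (C) inside these balls. It gives a chain map $\pi$ from $\mathcal K_\sigma$ to the lift of $\mathcal K$, and a chain homotopy between $\pi$ and the identity. Both have bounded norm, and both keep each cell inside the smallest closed cell of $\mathcal K$ that contains it. Let $T_v$ be the projection of $\pi J_v$ to $\mathcal M$. It has no part below level $j$, and it satisfies the same bounds as $J_v$. Truncating at level $i$ and applying Stokes' theorem leaves an error $O(C_1^i\rho^i)$. Hence $\int_{T_v}\Omega=I(v)$ when $C_1\rho<1$.

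We now use (C) a second time, to bound the multiplicities. To the complex of the cells of level $j$, add one generator of degree $d+1$ for each basis element $v$ of each $\Lambda_\sigma$ with $\sigma\in W_j$. Attach it to a cube containing $\sigma$, and give it the boundary $T_v^{(j)}$. This relative cycle is homologous to the thimble within a bounded distance of $\sigma$. By (B), the enlarged complex satisfies the hypotheses of (C).

Start from $z_0=\Gamma$. Suppose that $z_j$ is a cycle, finite at each level, with no part below level $j$. Then $z_j^{(j)}$ is a finite relative cycle. So (C) gives a chain $u_j$ of level $j$, and integers $\mu_v$ for the basis elements in $W_j$, such that
\begin{equation}\label{step}
z_{j+1}=z_j-\partial u_j-\sum_v\mu_vT_v
\end{equation}
has no part below level $j+1$, and $|u_j|+\sum_v|\mu_v|\le C|z_j^{(j)}|$. By the uniqueness in (B), the $\mu_v$ are the coordinates of the classes $v_\sigma$.

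Put $\beta=2C_1$ and $\|z\|=\sum_i\beta^{-i}|z^{(i)}|$. Then $\|\Gamma\|<\infty$ by (\ref{cell}), and $\|T_v\|\le C\beta^{-j}$ by (\ref{thimble}). Since $\partial$ is bounded and does not lower levels, (\ref{step}) gives $\|z_{j+1}\|\le C_2\|z_j\|$ with $C_2\geq1$. Thus
\begin{equation}\label{growth}
\|z_j\|\le C_\gamma C_2^{\,j},\qquad\sum_{v\ {\rm in}\ W_j}|\mu_v|\le C_\gamma(\beta C_2)^j .
\end{equation}
The rates $\beta$ and $C_2$ come from the slabs with $j\ge1$, so they do not depend on $\gamma$. We set
$$
K_n=\delta^{-1}\log(2\beta C_2),
$$
so that $\gamma N\ge K_n$ means $\beta C_2\rho\le1/2$. By (\ref{int}), (\ref{step}) and Stokes' theorem, for $j\geq1$,
$$
\Big|\tr U^n-\sum_{h(\sigma)<h_j}\ee^{-\ii w_\sigma\cdot\theta}I(v_\sigma)\Big|=\Big|\int_{z_j}\Omega\Big|\le Cc_N(\beta\rho)^j\|z_j\|\le C_\gamma c_N2^{-j}.
$$
This proves (\ref{main}). Moreover, (\ref{thimble}) and (\ref{growth}) give
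$$
\sum_v|\mu_v|\int_{J_v}\ee^{-K_nh/\gamma}|dx|\le C_\gamma\sum_{j\geq0}(\beta C_2)^j\sum_{i\ge j}\frac{C_1^{\,i-j}}{(2\beta C_2)^i}<\infty .
$$
Since $h\ge h(\sigma)$ on $J_v$, absolute convergence and (\ref{tail}) follow. Finally, supports move by a bounded distance for each level gained. The contributing orbits in $W_j$ thus lie within distance $C_\gamma(1+j)$ of $\Gamma\cap\{h\le h_{j+1}\}$. They occupy polynomially many cubes, with boundedly many in each. This completes the proof.

As an example we take the kicked-Harper model, $F=G=\cos$. It was observed in \cite{lm} that its ghosts of period one turn real as $\gamma$ grows. The same holds for all periods. {\sl Every complex periodic orbit can be continued, as $\gamma\to\infty$, to a real hyperbolic orbit. For all but countably many $\gamma>0$ every periodic orbit is nondegenerate, so that each term of (\ref{main}) is the Borel sum of (\ref{series}).}

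Indeed, the periodic points are isolated, so near any $\gamma_0>0$ they lie on analytic curves with Puiseux expansions in $\gamma$. Follow a continuous branch on one irreducible curve, from $y$ at $\gamma\ge\gamma_0$ to $x$ at $\gamma'\in[\gamma,(1+\varepsilon)\gamma]$. By (\ref{grad}), inequality (\ref{diff}) holds with $2\eta$ replaced by $\varepsilon|\sin y_k|$. Choose $L$ large and then $\varepsilon$ small, both depending on $\gamma_0$, with $\varepsilon\cosh L\le2\eta$. As in the proof of (A), while $x$ is within distance $1$ of $y$, deep coordinates move by at most $\min(\pi\gamma_0\eta,1/4)$. The other coordinates satisfy $|\sin x_k-\sin y_k|\le3\eta$, provided that $\gamma\ge1/(\pi\eta)$ or that $y$ lies outside a fixed compact set. In both cases continuity keeps $x$ within distance $1/2$ of $y$.

The branch therefore cannot escape at finite $\gamma$, and $x=O(\log\gamma)$ as $\gamma\to\infty$. Then (\ref{grad}) forces $\sin x_k\to0$, so $x$ tends to a point of $(\pi\mathbb Z)^d$. This is the anti-integrable limit of Aubry and Abramovici \cite{aa}. The implicit function theorem in $1/\gamma$ shows that the orbit is eventually real and nondegenerate, and Hill's formula gives $|\tr M|\to\infty$. Consequently $\det\Phi''$ does not vanish identically on any of the curves, and its zeros are countable.

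For every $n$ and $\gamma$, infinitely many ghosts actually occur in (\ref{main}). Take integers $m_q,m_p>\gamma$ and $w=n(m_q,m_p)$. Put $m_k=m_q$ for even $k$ and $m_k=m_p$ for odd $k$, and define $y_k>0$ by $\gamma\cosh y_k=m_k$. For real $a$,
$$
h(a+\ii y)=\sum_{k=1}^d(m_ky_k-\gamma\sin a_k\sinh y_k)\ge nS_I,\qquad S_I=\sum_{k=1}^2(m_ky_k-\gamma\sinh y_k).
$$
In this sector, deform $\Gamma$ through the contours $a+\ii ty+\ii\varepsilon u/\langle u\rangle$, where $u={\rm Re}\,\nabla\Phi(a+\ii ty)$ and $0\le t\le1$. For small $\varepsilon$ they satisfy $h\ge h(a+\ii ty)+\varepsilon|u|^2/2\langle u\rangle$. The height thus tends to infinity uniformly in $t$, and the classes $v_\sigma$ are unchanged.

At $t=1$ the minimum $nS_I$ requires $a_k\equiv\pi/2$ for all $k$, and $u=0$. This singles out one point, the $n$-th repetition of a ghost of period one, and the minimum there is nondegenerate. By the selection rule this orbit has $\mu_\sigma=\pm1$, and every other contributing orbit of the sector is strictly higher. The coefficient $t_{n,w}$ of $\ee^{-\ii w\cdot\theta}$ in $\tr U^n$ therefore satisfies, as $N\to\infty$,
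\begin{equation}\label{ghost}
|t_{n,w}|=\frac{\ee^{-nNS_I}}{2\sinh(n\lambda/2)}\big(1+O(1/N)\big),\qquad\sinh\frac\lambda2=\pi\big[(m_q^2-\gamma^2)(m_p^2-\gamma^2)\big]^{1/4}.
\end{equation}
For $n=1$ this agrees with the tunneling terms of \cite{lm}.

We close with what remains open. The proof gives no numerical value for $K_n$, and we do not know whether a threshold is needed at all. Thus (\ref{main}) covers every fixed power as $N\to\infty$, and the whole spectrum for fixed $N$ and large $\gamma$. To obtain the whole spectrum at fixed $\gamma$ as $N\to\infty$, one would need $K_n$ to grow at most linearly in $n$. Also, the multiplicity of a general ghost is determined by (B) and bounded by (\ref{growth}), but we have no closed formula for it.

\end{document}
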